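\documentclass{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\df{\mathrm{df}}
\def\edf{\mathrm{edf}}
\def\htheta{\hat{\theta}}
\def\hErr{\widehat{\mathrm{Err}}}
\def\cH{\mathcal{H}}

\title{Excess Optimism in Nested Regression: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When Stein's unbiased risk estimator (SURE) is used to choose among linear
models, its minimum value understates the prediction error of the chosen fit.
For nested models, Tibshirani and Rosset expressed this bias as a sum of
surface integrals, bounded it for an arbitrary mean, and showed that with no
signal it lies between 0 and 10 degrees of freedom. Their proof uses a Stein
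formula for discontinuous estimators, a combinatorial cycle lemma, and numerical
summation. We prove all three statements without these tools. The null bound
follows from the fact that the selected model must beat the smallest one, and
the constant improves from 10 to 8. The surface formula follows from a
one-dimensional integral, because each coordinate of the fit is hard-thresholded
at a level set by the other coordinates.
\end{abstract}

\section{Introduction}

Suppose we observe $Y \sim N(\theta_0,\sigma^2 I)$ in $\R^n$, with $\theta_0$
unknown and $\sigma^2>0$ known, and wish to choose among the least squares fits
from a nested collection of predictor sets. After ordering the predictors and
discarding unused ones, the candidates are
\[
\htheta_k(Y)=P_kY, \quad k \in J,
\]
where $P_k$ projects onto the first $k$ columns of a matrix
$X\in\R^{n\times p}$ of rank $p$, $P_0=0$, and $J\subseteq\{0,\ldots,p\}$ has
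largest element $p$. We write $m$ for the smallest element of $J$. The set $J$
may have gaps. For these fits SURE is the $C_p$ criterion,
\[
\hErr_k(Y)=\|Y-P_kY\|_2^2+2\sigma^2k .
\]
Let $K=K(Y)$ be its minimizer over $J$, which is almost surely unique, and let
$\htheta_K(Y)=P_KY$.

\subsection{Excess degrees of freedom}

SURE charges the selected fit for $K$ parameters, and nothing for the search.
\citet{tr} call the shortfall the \emph{excess degrees of freedom},
\begin{equation}
\label{eq:edf}
\edf(\htheta_K)=\frac{1}{\sigma^2}\E\big[(P_KY)^T(Y-\theta_0)\big]-\E K .
\end{equation}
The \emph{excess optimism}, the amount by which $\E[\hErr_K(Y)]$ falls below the
prediction error of $\htheta_K$, is $2\sigma^2$ times this quantity. Their
Theorem 6 gives an exact formula for \eqref{eq:edf}, an upper bound for every
$\theta_0$, and the bound $\edf(\htheta_K)<10$ for $\theta_0=0$, whatever the
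number of models.

\subsection{Summary of contributions}

We give a simpler proof of that theorem, in full. Apart from calculus and basic
facts about the normal distribution, the only input is Stirling's formula.

\begin{itemize}
\item In Section \ref{sec:nested}, we state the theorem and write
\eqref{eq:edf} in orthonormal coordinates.

\item In Section \ref{sec:null}, we prove the null bound from a single pointwise
inequality, with no use of the surface formula. The bound is smaller than the
original one term by term, and its sum is controlled by a binomial series.

\item In Section \ref{sec:nonnull}, we obtain the surface formula by integrating
over one coordinate at a time, and deduce the bound for a general mean.
\end{itemize}

\subsection{Related work}

The only earlier proof of the whole theorem that we know is that of \citet{tr}.
It starts from the extension of Stein's formula by \citet{mh}, which rests on
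the Gauss--Green theorem for sets of finite perimeter. In the null case it then
conditions on a tie between two models, evaluates a conditional probability by
a cycle lemma (the gas stations problem), and sums two series numerically to
1000 terms. We need none of these steps. We do keep the short argument by which
they pass from the surface formula to the general bound, and we mark it where it
appears.

When there is no signal and $J$ has no gaps, the criterion is a random walk, and
the fluctuation identities of \citet{spitzer} apply. \citet{shibata} and
\citet{woodroofe} studied order selection in this way. That route is sharper
where it applies (Remark \ref{rem:walk}), but it needs identically distributed
increments, so it covers neither general gaps nor a general mean. Comparing the
selected model with one fixed model and summing over the candidates is a
familiar device in model selection; see, e.g., \citet{bm}. Our observation is
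that here it already gives the constant.

Our one-dimensional integral is the known calculation of degrees of freedom for
hard thresholding; see Lemma 1 of \citet{tibs} and the references there. That
paper also treats discontinuous estimators along coordinate lines, following
\citet{stein}. Lastly, \citet{cad} correct a different part of \citet{tr}, and
bound excess degrees of freedom for arbitrary finite families of linear
estimators. Their bound grows with the size of the family.

\section{Nested regression estimators}
\label{sec:nested}

\subsection{Orthonormal coordinates}

Let $M\in\R^{n\times n}$ be an orthogonal matrix whose first $p$ columns are the
Gram--Schmidt orthonormalization of the columns of $X$. Set
\[
Z=M^TY/\sigma \sim N(\mu,I), \qquad \mu=M^T\theta_0/\sigma, \qquad
T_k(z)=\sum_{i=1}^k (z_i^2-2).
\]
Then $\hErr_k(Y)=\|Y\|_2^2-\sigma^2T_k(Z)$, so $K$ maximizes $T_k(Z)$ over
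$k\in J$. The definition \eqref{eq:edf} becomes
\begin{equation}
\label{eq:coord}
\edf(\htheta_K)=\E\sum_{i=1}^K \xi_i=\sum_{i=m+1}^p\E\big[\xi_i\,1\{K\ge i\}\big],
\qquad \xi_i=Z_i(Z_i-\mu_i)-1 .
\end{equation}
The terms with $i\le m$ drop out because $K\ge m$ and $\E\xi_i=0$.

\subsection{The main theorem}

Let $U_k$ be the open set of $y\in\R^n$ at which $k$ is the unique minimizer of
SURE, and $\bar U_k$ its closure. We write $\phi_{u,\Sigma}$ for the
$N(u,\Sigma)$ density and $\cH^{d-1}$ for surface measure in $\R^d$ (counting
measure if $d=1$). The Gaussian surface area of the ball in $\R^d$ with center
$u$ and radius $r$ is
\[
\Lambda_d\big(B_d(u,r)\big)=\int_{\|x\|_2=r}\phi_{u,I}(x)\,d\cH^{d-1}(x).
\]
We abbreviate $\mu_{(j+1):k}=(\mu_{j+1},\ldots,\mu_k)$ and
$a_d=\sqrt{2d}\,\Lambda_d(B_d(0,\sqrt{2d}))$.

\begin{theorem}
\label{thm:main}
For every nested collection and every $\theta_0$,
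\begin{equation}
\label{eq:exact}
\edf(\htheta_K)=\sqrt2\,\sigma\sum_{j,k\in J,\;j<k}\sqrt{k-j}
\int_{\bar U_j\cap\bar U_k}\phi_{\theta_0,\sigma^2I}(y)\,d\cH^{n-1}(y)\;\ge\;0,
\end{equation}
and, with the maximum of an empty set read as zero,
\begin{equation}
\label{eq:general}
\edf(\htheta_K)\le\sum_{d=1}^p\sqrt{2d}\,(d+1)\max_{j:\;j,\,j+d\in J}
\Lambda_d\Big(B_d\big(\mu_{(j+1):(j+d)},\sqrt{2d}\big)\Big).
\end{equation}
If $\theta_0=0$, then
\begin{equation}
\label{eq:null}
0\le\edf(\htheta_K)\le\sum_{d=1}^p a_d<8,
\qquad\text{and so}\qquad
\edf(\htheta_K)\le\sum_{d=1}^p\Big(1+\frac1d\Big)a_d<10 .
\end{equation}
\end{theorem}

The statements \eqref{eq:exact}, \eqref{eq:general} and the second half of
\eqref{eq:null} make up Theorem 6 of \citet{tr}. The first half of
\eqref{eq:null} strengthens it.

\begin{remark}[\textbf{The range of the maximum}]
For $J=\{1,\ldots,p\}$, the maximum in \eqref{eq:general} is over
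$j=1,\ldots,p-d$. This is the range that the original proof sums over. The range
$j=1,\ldots,d$ in the original statement is a misprint. Indeed, take $p=3$ and
$\mu=(0,t,0)$, and let $t\to\infty$. Every block with $j\le d$ contains $\mu_2$,
so its surface area tends to zero, while the $(2,3)$ term of \eqref{eq:exact}
tends to $a_1>0$.
\end{remark}

\section{The null case}
\label{sec:null}

Let $\theta_0=0$, and put $Q_d=Z_{m+1}^2+\cdots+Z_{m+d}^2\sim\chi^2_d$.
Splitting \eqref{eq:coord} according to the value of $K$ gives
\[
\edf(\htheta_K)=\sum_{d=1}^{p-m}\E\big[(Q_d-d)\,1\{K=m+d\}\big].
\]
Model $m+d$ can be selected only if it does at least as well as model $m$, that
is, only if $Q_d\ge2d$. On that event $Q_d-d$ is positive. Hence
\begin{equation}
\label{eq:key}
0\le(Q_d-d)\,1\{K=m+d\}\le(Q_d-d)\,1\{Q_d\ge2d\}.
\end{equation}
The $\chi_d^2$ density $f_d(x)=x^{d/2-1}e^{-x/2}/(2^{d/2}\Gamma(d/2))$ satisfies
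$(2xf_d(x))'=(d-x)f_d(x)$, so the right-hand side has expectation $4df_d(2d)$.
By polar coordinates, $\Lambda_d(B_d(0,r))$ is the density of $\sqrt{Q_d}$ at
$r$, namely $2rf_d(r^2)$. Thus this expectation is exactly $a_d$:
\begin{equation}
\label{eq:ad}
a_d=4df_d(2d)=d\cdot\frac{d^{d/2}e^{-d}}{\Gamma(d/2+1)} .
\end{equation}
Summing \eqref{eq:key} over $d$ shows that
$0\le\edf(\htheta_K)\le\sum_{d=1}^pa_d$. The next lemma, proved in the appendix,
supplies the constants and completes the proof of \eqref{eq:null}.

\begin{lemma}
\label{lem:sum}
We have $\sum_{d=1}^\infty a_d<8$ and $\sum_{d=1}^\infty a_d/d<2$.
\end{lemma}

\begin{remark}[\textbf{Sharpness}]
\label{rem:walk}
If $J=\{0,d\}$, the upper bound in \eqref{eq:key} is an equality almost surely,
and $\edf(\htheta_K)=a_d$. For larger collections there is slack. If
$J=\{0,\ldots,p\}$, the classical identities
$\E T_K=\sum_{d\le p}\E[\max(T_d,0)]/d$ and $\E K=\sum_{d\le p}\P(T_d>0)$
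\citep{spitzer} give $\edf(\htheta_K)=\E(T_K+K)=\sum_{d\le p}a_d/d$. Our proof
does not use these identities.
\end{remark}

\section{The nonnull case}
\label{sec:nonnull}

Now let $\theta_0$ be arbitrary, and write $\psi=\phi_{\mu,I}$. Model indices
$j,k,\ell$ range over $J$ throughout. For $j<k$, the two models tie on the
cylinder
\[
C_{jk}=\{z:T_j(z)=T_k(z)\}=\big\{z:z_{j+1}^2+\cdots+z_k^2=2(k-j)\big\}.
\]
Let $F_{jk}$ be the part of $C_{jk}$ on which $T_j>T_\ell$ for all
$\ell\ne j,k$.

\subsection{The exact formula}

Fix all coordinates but the $i$th. The best model that omits coordinate $i$ and
the best model that includes it are then determined, and the second wins exactly
when $z_i^2$ exceeds a threshold. Integrating over $z_i$ leads to the following
identity; the details are in the appendix.

\begin{lemma}
\label{lem:line}
For $m<i\le p$,
\[
\E\big[\xi_i\,1\{K\ge i\}\big]=\sum_{j<i\le k}\;
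\int_{F_{jk}}\frac{z_i^2}{\sqrt{2(k-j)}}\,\psi(z)\,d\cH^{n-1}(z).
\]
\end{lemma}

Sum this over $i$. The pair $j<k$ receives the terms $i=j+1,\ldots,k$, and these
$z_i^2$ add up to $2(k-j)$ on $F_{jk}$. So \eqref{eq:coord} gives
\begin{equation}
\label{eq:faces}
\edf(\htheta_K)=\sum_{j<k}\sqrt{2(k-j)}\int_{F_{jk}}\psi\,d\cH^{n-1}.
\end{equation}

This is \eqref{eq:exact} in the coordinates $z=M^Ty/\sigma$. To see it, first
note that a point of $F_{jk}$ moves into $U_j$ or $U_k$ when
$z_{j+1},\ldots,z_k$ are shrunk or stretched slightly, so it lies in
$\bar U_j\cap\bar U_k$. At any other point of $\bar U_j\cap\bar U_k$ three
models tie. This confines two disjoint blocks of coordinates to spheres, so such
points lie in finitely many manifolds of dimension $n-2$ and have
$\cH^{n-1}$ measure zero. Finally,
$\psi(z)\,d\cH^{n-1}(z)=\sigma\phi_{\theta_0,\sigma^2I}(y)\,d\cH^{n-1}(y)$.

\subsection{The upper bound}

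This step follows \citet{tr}. Define
\[
L_j=\{z:T_j>T_\ell\text{ for all }\ell<j\},\qquad
R_k=\{z:T_k>T_\ell\text{ for all }\ell>k\}.
\]
Then $F_{jk}\subseteq L_j\cap C_{jk}\cap R_k$, and these three sets constrain
disjoint blocks of coordinates: those up to $j$, those from $j+1$ to $k$, and
those after $k$. Moreover $Z\in L_j\cap R_k$ forces $j\le K\le k$. With $d=k-j$,
Fubini's theorem therefore gives
\begin{align*}
\int_{F_{jk}}\psi\,d\cH^{n-1}
&\le\P(Z\in L_j)\,\P(Z\in R_k)\,\Lambda_d\big(B_d(\mu_{(j+1):k},\sqrt{2d})\big)\\
&\le\P(j\le K\le j+d)\,\Lambda_d\big(B_d(\mu_{(j+1):k},\sqrt{2d})\big).
\end{align*}
At most $d+1$ values of $j$ satisfy $j\le K\le j+d$, so
$\sum_j\P(j\le K\le j+d)\le d+1$. Grouping the terms of \eqref{eq:faces} by $d$
yields \eqref{eq:general}, and Theorem \ref{thm:main} is proved.

\section{Discussion}

The null bound and the surface formula have independent proofs, and they use
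nesting to different extents. The surface formula uses it to find coordinates in
which every fit keeps or kills each entry. The null bound needs only a smallest
model. Suppose a collection $S$ of predictor sets, each of full column rank, has
a member $s_*$ that is contained in all the others and whose span contains
$\theta_0$. Then \eqref{eq:key} applies to each $s\ne s_*$, with
$\|(P_s-P_{s_*})Y\|_2^2/\sigma^2$ in place of $Q_d$ and $d=|s|-|s_*|$. It gives
\[
0\le\edf\le\sum_{s\in S\setminus\{s_*\}}a_{|s|-|s_*|}.
\]
By \eqref{eq:binom} below, $a_d\le d(2/e)^{d/2}$. So the excess degrees of
freedom stay bounded whenever the number of models with $d$ extra predictors is
$O(\rho^d)$ for some $\rho<\sqrt{e/2}$. We have not determined the best constant
in \eqref{eq:null} over nested collections with gaps.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{lem:sum}}

Stirling's formula with remainder (e.g., \citealp[Theorem 8]{alzer}) states that
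for $x>0$,
\[
\Gamma(x+1)=\sqrt{2\pi x}\,(x/e)^xe^{r(x)},\qquad
\frac1{12x}-\frac1{360x^3}<r(x)<\frac1{12x}.
\]
For $x\ge1/2$ the lower bound exceeds $1/(15x)$, so
$r(d/2)+r(2d)>1/(6d)>2r(d)$ for $d\ge1$. Put $q=\sqrt{2/e}$. By \eqref{eq:ad},
\begin{equation}
\label{eq:binom}
\frac{a_d}{d}=\frac{q^d\,e^{-r(d/2)}}{\sqrt{\pi d}}
<\frac{q^d\,e^{r(2d)-2r(d)}}{\sqrt{\pi d}}=\binom{2d}{d}\Big(\frac q4\Big)^d .
\end{equation}
The binomial series $\sum_{d\ge0}\binom{2d}{d}(x/4)^d=(1-x)^{-1/2}$ and its
derivative now give
\[
\sum_{d=1}^\infty\frac{a_d}{d}<\frac1{(1-q)^{1/2}}-1,\qquad
\sum_{d=1}^\infty a_d<\frac{q/2}{(1-q)^{3/2}} .
\]
We have $q<0.8578$. The first bound is below 2 because $1-q>1/9$. The second is
below 8 because $0.4289^2<0.184<64\cdot0.1422^3$.

\subsection{Proof of Lemma \ref{lem:line}}

Fix the vector $z_{-i}$ of coordinates other than $z_i$. Let $j$ maximize
$T_\ell$ over $\ell<i$, and let $k$ maximize it over $\ell\ge i$. Neither choice
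depends on $z_i$, since $z_i^2$ appears in no $T_\ell$ of the first group and in
every $T_\ell$ of the second. Both are unique for almost every $z_{-i}$, since
differences within a group are nonconstant polynomials in $z_{-i}$.

For such a $z_{-i}$, write $T_k-T_j=z_i^2-\tau$, where $\tau$ depends only on
$z_{-i}$. Ties aside, $K\ge i$ exactly when $z_i^2>\tau$. As
$(z_i(z_i-\mu_i)-1)\psi=-\partial(z_i\psi)/\partial z_i$, the fundamental
theorem of calculus gives
\begin{equation}
\label{eq:ftc}
\int_{z_i^2>\tau}\big(z_i(z_i-\mu_i)-1\big)\psi(z)\,dz_i
=\sum_{z_i:\;z_i^2=\tau}|z_i|\,\psi(z),
\end{equation}
both sides being zero if $\tau\le0$. The points with $z_i^2=\tau$ are those at
which the winners of the two groups tie. In other words, they are the points of
our line that lie in one of the disjoint sets $F_{j'k'}$ with $j'<i\le k'$.
Integrating \eqref{eq:ftc} over $z_{-i}$, and dropping the primes,
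\[
\E\big[\xi_i\,1\{K\ge i\}\big]=\sum_{j<i\le k}\;
\int_{\R^{n-1}}\;\sum_{z_i:\;z\in F_{jk}}|z_i|\,\psi(z)\,dz_{-i}.
\]
Each of the halves $z_i>0$ and $z_i<0$ of the cylinder $C_{jk}$ is a smooth
graph over $z_{-i}$, and its outward unit normal has $i$th component
$z_i/\sqrt{2(k-j)}$. On each half, then,
\[
dz_{-i}=\frac{|z_i|}{\sqrt{2(k-j)}}\,d\cH^{n-1}(z).
\]
Points with $z_i=0$ contribute nothing to either integral. Substituting proves
the lemma.

\end{document}
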